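\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Lag}{\mathfrak{L}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Img}{\operatorname{Im}}

\title{Octonionic Gravity in an Arbitrary Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Dorofeev proposed that gravity in the Friedmann and Schwarzschild spaces is carried by a pair of charged vector fields of Minkowski space, with a non-associative octonionic term as the gravitational Lagrangian. We construct an exact description of this kind for all space-times. Every smooth Lorentzian metric is locally $\eta_{\mu\nu}-D_{(\mu}D^*_{\nu)}$, where the complex vector field $D$ satisfies an explicit open condition. Under this condition the variational equations of $D$ are equivalent to all ten Einstein equations. One real vector field is not enough.
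\end{abstract}

\section{Introduction}

In \cite{Dor} Dorofeev identified the non-associative quartic term of an octonionic Lagrangian with the Lagrangian of gravity, and attributed the gravitational field to a charged pair $D,D^*$ in Minkowski space. His argument uses orthogonal coordinates. It treats the flat Friedmann metric and, approximately, the Schwarzschild metric. This paper gives a version that needs no symmetry and no approximation. We put
\begin{equation}\label{ansatz}
g_{\mu\nu}=\eta_{\mu\nu}-\tfrac12\,(D_\mu D^*_\nu+D^*_\mu D_\nu)
\end{equation}
and define an open condition on $D$, called freeness. For free $D$ the variational equations are equivalent to Einstein's equations with any matter (Theorem~\ref{T1}). Every smooth metric is locally given by a free $D$ (Theorem~\ref{T2}). No local rule can do the same with one real vector field (Theorem~\ref{T3}).

The closest earlier results are of two kinds. The first kind concerns the form of the metric. The Kerr--Schild double copy \cite{MOW} uses one vector field and covers special metrics. Llosa and Soler \cite{LS} and Llosa and Carot \cite{LC} write every \emph{analytic} metric locally through a flat metric, two null covectors and a conformal factor; see also \cite{Harte,WM}. Formula (\ref{ansatz}) has no conformal factor, its covectors need not be null, and it is proved for smooth metrics. The second kind concerns action principles. Faddeev \cite{Fad} obtains Einstein's equations from ten vector fields. The Regge--Teitelboim action \cite{RT} has extra solutions, which disappear for free embeddings in at least fourteen dimensions \cite{BDB}. Here two real vector fields suffice, and this number is the least possible.

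Our Lagrangian and the rule (\ref{ansatz}) differ from those of \cite{Dor}, and $D$ obeys the free Maxwell equations only in special cases, which include the two spaces of \cite{Dor}. Theorem~\ref{T3} shows that both orthogonal coordinates and the Maxwell equations must be given up in general.

All fields are $C^\infty$. The signature is $(+,-,-,-)$ and the curvature conventions are those of \cite{Dor}. A product of $1$-forms without a wedge is the symmetric product.

\section{Algebraic structure of the octonionic potential}

Let $I_1,I_2,I_3$ be the quaternion units, $I_jI_k=-\delta_{jk}+\varepsilon_{jkl}I_l$. A complex octonion is $a+b\ell$, where $a,b$ are complex quaternions, and
$$(a+b\ell)(c+d\ell)=(ac-\bar d\,b)+(da+b\,\bar c)\,\ell .$$
The bar changes the sign of the $I_j$ and does not act on complex numbers. The scalar part $\langle\,\cdot\,\rangle$ satisfies $\langle uv\rangle=\langle vu\rangle$ and $\langle(uv)w\rangle=\langle u(vw)\rangle$.

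Take three complex $1$-forms $\omega^j$ and a real tetrad $e^0,\dots,e^3$, and form the seven-component potential
$$\A=\omega+e\,\ell,\qquad \omega=\tfrac12\,\omega^jI_j,\qquad e=e^0+i\,e^jI_j .$$
The multiplication rule gives
\begin{equation}\label{A2}
\A^2:=\A\wedge\A=\omega\wedge\omega+B-2\,(e\wedge\omega)\,\ell,
\end{equation}
where
$$B=\bar e\wedge e=2B^lI_l,\qquad B^l=i\,e^0\wedge e^l+\tfrac12\,\varepsilon_{ljk}\,e^j\wedge e^k .$$
With $\vol=e^0\wedge e^1\wedge e^2\wedge e^3$ we have $B^j\wedge B^k=2i\,\delta^{jk}\vol$, so $\langle B\wedge B\rangle=-24i\,\vol$.

Consider the quartic term
$$Q=\langle\A^2\wedge\A^2\rangle=\tfrac12\,\big\langle(\A^2\wedge\A-\A\wedge\A^2)\wedge\A\big\rangle .$$
The second expression follows from the two properties of the scalar part. It contains the associator, so $Q$ would vanish in an associative algebra. In particular $\langle\omega\wedge\omega\wedge\omega\wedge\omega\rangle=0$. Since $\overline{e\wedge\omega}=\omega\wedge\bar e$, formula (\ref{A2}) gives
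\begin{align}
Q&=\langle B\wedge B\rangle+2\langle B\wedge\omega\wedge\omega\rangle-4\langle\omega\wedge B\wedge\omega\rangle\nonumber\\
&=6\,\langle B\wedge\omega\wedge\omega\rangle-24i\,\vol .\label{Q}
\end{align}
The splitting $7=3+4$ has been related to four-dimensional gravity before, through $G_2$-structures \cite{HKSS}.

\section{Lagrangian of the charged pair}

Let $D=\alpha+i\beta$ be a complex $1$-form on a domain of Minkowski space such that the metric (\ref{ansatz}),
$$g=\eta-\alpha^2-\beta^2,$$
is Lorentzian. This metric is unchanged by local phase rotations $D\to e^{i\chi(x)}D$, and it is in this sense that the pair is charged. The light cones of $g$ lie within those of $\eta$.

Choose a tetrad of $g$ that depends smoothly and pointwise on $D$, for example by the Gram--Schmidt process. The independent fields are $D$, $\omega$ and the matter fields $\psi$. Their Lagrangian is
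\begin{equation}\label{L}
\Lag=\frac\gamma3\,\Img\big(6\langle B\wedge d\omega\rangle+Q\big)+\gamma\,(8-2\Lambda)\,\vol+\Lag_{\rm mat},
\end{equation}
where $\gamma>0$ and $\Lambda$ are constants. The matter term does not contain $\omega$, and is invariant under diffeomorphisms and local Lorentz transformations.

Put $F=d\omega+\omega\wedge\omega=\frac12F^lI_l$. By (\ref{Q}),
$$\Lag=2\gamma\,\Img\langle B\wedge F\rangle-2\gamma\Lambda\,\vol+\Lag_{\rm mat}.$$
Thus (\ref{L}) is the known chiral Lagrangian \cite{Pleb,Sam,JS}, written octonionically and restricted to the metrics (\ref{ansatz}). Variation of $\omega$ gives the algebraic equation
\begin{equation}\label{om}
dB+\omega\wedge B-B\wedge\omega=0 .
\end{equation}
For any tetrad it has exactly one solution, the chiral part of the Levi-Civita connection $\Omega^m{}_n$ \cite{Sam,JS}. In our conventions
$$\omega^l=-\tfrac12\,\varepsilon_{ljk}\,\Omega^j{}_k-i\,\Omega^0{}_l,\qquad
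F^l=-\tfrac12\,\varepsilon_{ljk}\,R^j{}_k-i\,R^0{}_l,$$
where $R^m{}_n$ are the curvature $2$-forms. The real part of $B^l\wedge F^l$ vanishes by the first Bianchi identity, and the rest gives
$$\langle B\wedge F\rangle=-B^l\wedge F^l=-\tfrac i2\,R\,\vol .$$

Equation (\ref{om}) also implies $d\langle B\wedge\omega\rangle=\langle B\wedge F\rangle+\langle B\wedge\omega\wedge\omega\rangle$. Hence
\begin{equation}\label{QR}
\tfrac13\,Q=i\,(R-8)\,\vol+2\,d\langle B\wedge\omega\rangle .
\end{equation}
So, for every metric, the non-associative term is the Einstein Lagrangian up to a constant and a divergence.

After $\omega$ is eliminated, the action is
\begin{equation}\label{S}
S=-\gamma\int(R+2\Lambda)\,\vol+\int\Lag_{\rm mat},
\end{equation}
whatever tetrad was chosen. The variable in (\ref{S}) is $D$ and not $g$. It remains to show that this restriction neither adds solutions nor loses them.

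\section{Study of the field equations}\label{sec4}

{\bf 1. The equations.} Let $\E^{\mu\nu}=\delta S/\delta g_{\mu\nu}$, so that $\E=0$ are the Einstein equations. Variation of $\alpha$ and $\beta$ gives only
\begin{equation}\label{EL}
\E^{\mu\nu}D_\nu=0 .
\end{equation}
Where $\alpha\wedge\beta\ne0$, the planes $\Pi=\ker\alpha\cap\ker\beta$ form a smooth field. Choose affine coordinates $(u^1,u^2,z^1,z^2)$ in which $\Pi$ has the basis
$$V_A=\partial_A+p_A^a\,\partial_a,\qquad \partial_A=\partial/\partial u^A,\quad\partial_a=\partial/\partial z^a .$$
Then (\ref{EL}) says that $\E=T^{AB}V_A\otimes V_B$ for a symmetric $2\times2$ matrix $T$. Three Einstein equations are missing.

\medskip
{\bf 2. Two adjoint operators.} For use in Section~\ref{sec6} we allow any torsion-free connection $\nabla$, with coefficients $\Gamma$. Minkowski space corresponds to $\Gamma=0$. Write
$$\tfrac12(\nabla_{V_A}V_B+\nabla_{V_B}V_A)=c^C_{AB}V_C+b^a_{AB}\,\partial_a .$$
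For a $1$-form $X$ put $X_A=X(V_A)$ and $X_a=X(\partial_a)$, and define
$$(LX)_{AB}=V_A^\mu V_B^\nu\,\nabla_{(\mu}X_{\nu)}=\tfrac12(V_AX_B+V_BX_A)-c^C_{AB}X_C-b^a_{AB}X_a .$$
The formal adjoint of $L$ for the coordinate volume is $-J$, where $J$ has the components
$$J^C(T)=(V_A+\partial_ap^a_A)\,T^{AC}+c^C_{AB}T^{AB},\qquad \hat J^a(T)=b^a_{AB}T^{AB}.$$

\medskip
{\bf 3. Free fields.} Define a symmetric matrix $\sigma$ by the cross product
$$(\sigma^{11},\,2\sigma^{12},\,\sigma^{22})=(b^1_{11},b^1_{12},b^1_{22})\times(b^2_{11},b^2_{12},b^2_{22}),$$
and suppose that $\det\sigma\neq0$. Then $b^1,b^2$ are independent, and the solutions of $\hat J^a(T)=0$ are $T=\rho\,\sigma$ with $\rho$ a function. For these
\begin{equation}\label{N}
J^C(\rho\sigma)=\sigma^{AC}N_A\rho,\qquad N_A=V_A+(\sigma^{-1})_{AC}\,J^C(\sigma).
\end{equation}
Form the commutators
$$N_3=[N_1,N_2],\qquad N_4=[N_1,N_3],\qquad N_5=[N_1,N_4].$$
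Each $N_j$ is a vector field plus a function, so it has five coefficients. Let $\W$ be the determinant of the resulting $5\times5$ matrix. Multiplying $\sigma$ by a nonvanishing function $f$ replaces $N_j$ by $f^{-1}N_jf$. This adds multiples of the first four columns to the fifth and does not change $\W$.

We call $(p,\Gamma)$ {\bf free} at a point if $\det\sigma\ne0$ and $\W\ne0$ there. We call $D$ {\bf free} at a point if $\alpha\wedge\beta\neq0$ and $(p,0)$ is free there in some affine coordinates. This is an open condition on the derivatives of $D$ up to order five. The name is borrowed from the theory of isometric immersions.

\medskip
{\bf 4. Inversion.} We use Gromov's device of inverting an underdetermined operator through its adjoint, together with his use of commutators of vector fields \cite[\S2.3.8]{Gro}; see also \cite{DeL}. The purely algebraic inversion along a plane field in \cite{DDL} needs five unknown functions, while $L$ has four.

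\begin{lemma}
Let $(p,\Gamma)$ be free at every point of a domain. Then there are linear differential operators $M$ and $P$ with $MJ=1$ and $LP=1$. Their coefficients are fixed smooth functions of finitely many derivatives of $p$ and $\Gamma$.
\end{lemma}

\begin{proof}
Let $\tau_1,\tau_2$ be the symmetric matrices with $\hat J^a(\tau_b)=\delta^a_b$ that are orthogonal to $\sigma$ in the Euclidean product of matrices. Every $T$ can be written as
$$T=\rho\,\sigma+\hat J^a(T)\,\tau_a .$$
By (\ref{N}),
$$N_A\rho=(\sigma^{-1})_{AC}\Big(J^C(T)-J^C\big(\hat J^a(T)\,\tau_a\big)\Big).$$
Thus $N_1\rho$ and $N_2\rho$ are differential expressions in $J(T)$. The same then holds for $N_3\rho=N_1(N_2\rho)-N_2(N_1\rho)$, and in turn for $N_4\rho$ and $N_5\rho$.

Since $\W\neq0$, Cramer's rule gives functions $\lambda_j$ such that $\sum_j\lambda_jN_j$ is the identity operator. Hence $\rho=\sum_j\lambda_jN_j\rho$, and with it $T$, is a differential expression in $J(T)$. This defines $M$. The adjoint of the identity $MJ=1$ is $LP=1$ with $P=-M^\dagger$.
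\end{proof}

{\bf 5. Equivalence.}

\begin{theorem}\label{T1}
Let $D$ be free on a dense subset of its domain. Then $(D,\omega,\psi)$ satisfies the Euler--Lagrange equations of $(\ref{L})$ if and only if $\omega$ is the solution of $(\ref{om})$ and $(g,\psi)$ satisfies the Einstein equations and the matter equations.
\end{theorem}

\begin{proof}
The Einstein equations imply (\ref{EL}). Conversely, assume (\ref{EL}) and the matter equations. Let $\xi$ be a vector field with small support near a free point. The functional (\ref{S}) of $(g,\psi)$ is diffeomorphism invariant, so $\int\E^{\mu\nu}(\mathcal L_\xi g)_{\mu\nu}\,d^4x=0$. Now
$$\mathcal L_\xi g=\mathcal L_\xi\eta-2\alpha\,\mathcal L_\xi\alpha-2\beta\,\mathcal L_\xi\beta ,$$
and $\E$ annihilates the last two terms by (\ref{EL}). With $X_\mu=\eta_{\mu\nu}\xi^\nu$ and $\Gamma=0$ we are left with
$$\int T^{AB}(LX)_{AB}\,d^4x=0$$
for all such $X$. Hence $J(T)=0$, and $T=MJ(T)=0$ by the Lemma. So $\E=0$ at the free points, and everywhere by continuity.
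\end{proof}

Freeness cannot simply be dropped. In Minkowski coordinates $(t,s,z,w)$ take
$$D=\sqrt{f-1}\,(dz+i\,dw),\qquad f=4\,(1+z^2+w^2)^{-2},\qquad z^2+w^2<1 .$$
Then $g$ is the product of a flat plane and a piece of a round sphere. Its Einstein tensor is nonzero and tangent to the plane. So $D$ solves (\ref{EL}) in vacuum with $\Lambda=0$, although $g$ is not Ricci flat.

\section{A free field in flat space}\label{sec5}

This section constructs one free plane field that is the kernel of an infinitesimal deformation of the flat metric. For a $1$-form $Y$ write $\Def Y=\partial_\mu Y_\nu\,dx^\mu dx^\nu$. Take $(u^1,u^2,z^1,z^2)=(t,s,z,w)$ with $t>0$, and put
$$q=-\frac1{2t^2},\qquad p^1=(t+q)\,dt+(s+t)\,ds,\qquad p^2=q\,dt+\frac{ds}t,$$
\begin{equation}\label{H0}
H_0=(dz-p^1)^2+t\,(dw-p^2)^2 .
\end{equation}

First we show that $H_0=\Def Y_0$ for some $Y_0$. Let
\begin{align*}
Y_1&=\big(z-t^2-ts-s^2-t^{-1}\big)\,dz-z\,(t\,ds-s\,dt),\\
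Y_2&=(tw-2s+\ln t)\,dw-\tfrac12w^2\,dt,\\
Y_3&=\big(m(t)-\tfrac13s^3\big)\,dt+\big(\tfrac13(s+t)^3+s/t+n(t)\big)\,ds,
\end{align*}
where $m'=(t+q)^2+tq^2$ and $n'=t^2-t^{-1}-t^{-2}$. Differentiation gives
$$\Def Y_1=dz^2-2p^1dz,\qquad\Def Y_2=t\,dw^2-2t\,p^2dw,$$
$$\Def Y_3=(p^1)^2+t\,(p^2)^2 .$$
So $Y_0=Y_1+Y_2+Y_3$ has the required property.

Next we check freeness. The kernel of $H_0$ is spanned by
$$V_1=\partial_t+(t+q)\,\partial_z+q\,\partial_w,\qquad V_2=\partial_s+(s+t)\,\partial_z+t^{-1}\partial_w .$$
Here $c^C_{AB}=0$ and $\partial_ap^a_A=0$, and
$$b^1=\begin{pmatrix}1+t^{-3}&\frac12\\[2pt] \frac12&1\end{pmatrix},\qquad
b^2=\begin{pmatrix}t^{-3}&-\frac12t^{-2}\\[2pt] -\frac12t^{-2}&0\end{pmatrix}.$$
These matrices are independent. Up to a nonvanishing factor,
$$\sigma=\begin{pmatrix}1&t^{-1}\\ t^{-1}&-1-t^{-1}-t^{-3}\end{pmatrix},\qquad\det\sigma=-(1+t^{-1}+t^{-2}+t^{-3})\neq0 .$$
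We have $J^1(\sigma)=0$ and $J^2(\sigma)=-t^{-2}$. With $v=t/(1+t+t^2+t^3)$, formula (\ref{N}) gives
$$N_1=V_1-v/t,\qquad N_2=V_2+v,\qquad N_3=\partial_z-t^{-2}\partial_w+v',$$
$$N_4=2t^{-3}\partial_w+v'',\qquad N_5=-6t^{-4}\partial_w+v''' .$$
Since $v=t-t^2+O(t^5)$ as $t\to0$,
$$\W=2t^{-3}v'''+6t^{-4}v''=-12\,t^{-4}+O(t^{-1}).$$
So the plane field is free for all small $t>0$. We fix a closed coordinate ball $\mathcal B$ in this region.

The example also shows that freeness is generic. In fixed coordinates $\det\sigma$ and $\W$ are rational functions of the $5$-jet of $D$, and we have just seen that they do not vanish identically. So the fields that are free at a given point form an open dense set in the $C^\infty$ topology. Apply this to a countable dense set of points: the fields that satisfy the hypothesis of Theorem~\ref{T1} form a residual set.

\section{Arbitrary space}\label{sec6}

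We now deform the example so as to reach any metric.

\begin{theorem}\label{T2}
Let $g$ be a smooth Lorentzian metric on a four-manifold. Near every point there are coordinates and a smooth, everywhere free field $D$ for which $(\ref{ansatz})$ holds. If $g$ is given on a closed coordinate ball of Minkowski space and is sufficiently $C^\infty$-close to $\eta$, such coordinates and such a field exist on the whole ball.
\end{theorem}

We use the Nash--Moser theorem in Hamilton's form \cite[Part III, Theorem 1.1.3]{Ham}. Let $\Psi$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space, whose derivative has a smooth tame family of right inverses. Then $\Psi$ maps each neighbourhood of a point onto a set that contains a neighbourhood of its image. Spaces of smooth functions on a closed ball are tame, and nonlinear differential operators between them are smooth tame maps \cite[Part II]{Ham}.

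\begin{proof}
{\it The equation.} Let $x=(t,s,z,w)$ range over $\mathcal B$. For a $1$-form $Y$, a number $\epsilon$ and a symmetric tensor $k$ put
$$y^\rho=x^\rho+\tfrac\epsilon2\,\eta^{\rho\mu}Y_\mu,\qquad
H_{\mu\nu}=\partial_{(\mu}Y_{\nu)}+\tfrac\epsilon4\,\eta^{\rho\lambda}\,\partial_\mu Y_\rho\,\partial_\nu Y_\lambda-k_{\mu\nu}.$$
Then
\begin{equation}\label{key}
\eta+\epsilon k=y^*\eta-\epsilon H .
\end{equation}
At the base point $(Y,\epsilon,k)=(Y_0,0,0)$ we have $y=x$ and $H=H_0$. Near it the block $H_{ab}$ is positive definite. Define $p^a_A$ by $H(V_A,\partial_b)=0$, and set
$$\Phi_{AB}(Y,\epsilon,k)=H(V_A,V_B).$$
This is a nonlinear differential operator, and it vanishes at the base point. If $\Phi=0$, then
\begin{equation}\label{rank2}
H=H_{ab}\,(dz^a-p^a_Adu^A)(dz^b-p^b_Bdu^B).
\end{equation}

{\it The linearization.} Vary $Y$ in a direction $Z$. The variation of $V_A$ is a combination of the $\partial_a$, and $H(V_B,\partial_a)=0$. Hence $\delta\Phi_{AB}=\delta H(V_A,V_B)$. With $X_\mu=Z_\rho\,\partial_\mu y^\rho$,
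$$\delta H_{\mu\nu}=\partial_{(\mu}y^\rho\,\partial_{\nu)}Z_\rho=\partial_{(\mu}X_{\nu)}-\Gamma^\lambda_{\mu\nu}X_\lambda,\qquad
\Gamma^\lambda_{\mu\nu}=\big((\partial y)^{-1}\big)^\lambda_\rho\,\partial_\mu\partial_\nu y^\rho .$$
Therefore $\delta\Phi=LX$, where $L$ is the operator of Section~\ref{sec4} for this pair $(p,\Gamma)$. At the base point $\Gamma=0$, and the pair is free on $\mathcal B$ by Section~\ref{sec5}.

Choose an open neighbourhood $\mathcal N$ of the base point on which the following hold throughout $\mathcal B$:
\begin{enumerate}
\item $H_{ab}$ is positive definite and $y$ is an embedding;
\item $(p,\Gamma)$ is free;
\item the plane field spanned by $V_1,V_2$, rewritten in the coordinates $y$, is free for the zero connection of those coordinates.
\end{enumerate}
Each condition is open and holds at the base point, so $\mathcal N$ exists.

{\it The solution.} Consider $\Psi(Y,\epsilon,k)=(\Phi,\epsilon,k)$ on $\mathcal N$. By the Lemma, a right inverse of its derivative sends $(f,\dot\epsilon,\dot k)$ to $(Z,\dot\epsilon,\dot k)$, where
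$$Z_\rho\,\partial_\mu y^\rho=\Big[P\big(f-\partial_\epsilon\Phi\cdot\dot\epsilon-\partial_k\Phi\cdot\dot k\big)\Big]_\mu .$$
This is a differential operator in all its arguments, so it is smooth and tame. Hamilton's theorem gives $\epsilon_0>0$ and a $C^\infty$-neighbourhood $\mathcal K$ of zero with the following property. For $0<\epsilon<\epsilon_0$ and $k\in\mathcal K$ there is $Y$ with $(Y,\epsilon,k)\in\mathcal N$ and $\Phi=0$.

Take the positive square root of the matrix $\epsilon H_{ab}$ in (\ref{rank2}). This gives $\epsilon H=\alpha^2+\beta^2$ with smooth independent $1$-forms $\alpha,\beta$ that annihilate $V_1,V_2$. By (\ref{key}), the metric $\eta+\epsilon k$ has the form (\ref{ansatz}) in the coordinates $y$. By condition 3, the field $D=\alpha+i\beta$ is free.

{\it Rescaling.} Freeness and the form (\ref{ansatz}) are preserved by translations and dilations of the coordinates, if the metric is multiplied by the corresponding constant. Any closed ball can be mapped onto $\mathcal B$ in this way. Fixing one $\epsilon\in(0,\epsilon_0)$, we obtain the second assertion.

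For the first, choose coordinates at the given point with $g_{\mu\nu}(0)=\eta_{\mu\nu}$ and $\partial g_{\mu\nu}(0)=0$. Let $x_0$ be the centre of $\mathcal B$. Then
$$g_{\mu\nu}\big(\epsilon(x-x_0)\big)=\eta_{\mu\nu}+\epsilon\,(k_\epsilon)_{\mu\nu}(x),$$
where $k_\epsilon\to0$ in $C^\infty(\mathcal B)$ as $\epsilon\to0$. For small $\epsilon$ we have $k_\epsilon\in\mathcal K$, so this metric has a free representation on $\mathcal B$. Undoing the dilation completes the proof.
\end{proof}

Theorems~\ref{T1} and~\ref{T2} together give the main result. \emph{A smooth pair $(g,\psi)$ solves the Einstein and matter equations if and only if, near every point, it comes from a solution of the Lagrangian $(\ref{L})$ in Minkowski space with $D$ free.}

\section{Friedmann and Schwarzschild spaces}

The solutions for $D$ in \cite{Dor} have zero field strength, so they satisfy the massless equations
\begin{equation}\label{Max}
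\partial^\mu(\partial_\mu D_\nu-\partial_\nu D_\mu)=0 .
\end{equation}
For the two spaces considered there, this property can be kept exactly. The formulas come from the classical embeddings of Robertson \cite{Rob} and Fronsdal \cite{Fro}.

For the Friedmann metric $g=d\tau^2-a^2(\tau)\,d\vec\rho\,^2$ with $\dot a\ne0$ put
$$\vec x=a\vec\rho,\qquad x^0-W=a,\qquad x^0+W=a\rho^2+\int\frac{d\tau}{\dot a}.$$
Then $g=(dx^0)^2-d\vec x\,^2-dW^2$. The functions $(x^0,\vec x)$ are local coordinates where $\rho^2<1+\dot a^{-2}$, and (\ref{ansatz}) holds with $D=dW$. In the comoving tetrad $\omega^j=-i(\dot a/a)\,e^j$, so (\ref{Q}) gives
$$\tfrac13\Img Q=\big(6\dot a^2/a^2-8\big)\,\vol .$$
Up to the constant, this is the quantity $G$ computed in \cite{Dor}.

For the Schwarzschild metric with $r=|\vec x|>r_g$ put $\kappa=r_g/r$ and
$$x^0=2r_g\sqrt{1-\kappa}\,\sinh\frac t{2r_g},\qquad W_1=\sqrt{(x^0)^2+4r_g^2(1-\kappa)},$$
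$$W_2=\int\sqrt{\kappa+\kappa^2+\kappa^3}\;dr .$$
Then
$$(dx^0)^2-dW_1^2=(1-\kappa)\,dt^2-\frac{\kappa^4\,dr^2}{1-\kappa},\qquad dr^2+dW_2^2=\frac{1-\kappa^4}{1-\kappa}\,dr^2 .$$
So $D=d(W_1+iW_2)$ gives the Schwarzschild metric on the whole exterior, with no expansion in $r_g/r$.

Both fields are closed and therefore satisfy (\ref{Max}). They are not free, but they solve (\ref{EL}) because their metrics solve the Einstein equations with the appropriate matter. Theorem~\ref{T2} provides free local representatives of the same metrics.

\section{The number of fields}

By a \emph{local rule} we mean a formula that expresses $g_{\mu\nu}$ as a smooth function of the Minkowski coordinates, of some fields, and of finitely many of their derivatives. The next statement is a version of Riemann's count of the functions in a metric.

\begin{theorem}\label{T3}
Let a local rule use either at most five real functions, or one complex vector field subject to $(\ref{Max})$. Then there is a Lorentzian metric with polynomial coefficients near the origin of $\mathbb R^4$ such that no neighbourhood of the origin is isometric to a metric given by the rule.
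\end{theorem}

\begin{proof}
The $N$-jets of metrics at the origin form a manifold of dimension $10N^4/24+O(N^3)$. Let the rule involve $n$ real functions and their derivatives up to order $h$. The $N$-jet of a metric isometric to one given by the rule is a smooth function of the $(N+1)$-jet of the isometry and the $(N+h)$-jet of the fields. These depend on $(4+n)N^4/24+O(N^3)$ parameters.

In the second case, the spatial equations (\ref{Max}) can be solved for $\partial_0^2D_j$. So the jet of $D$ is a linear function of the jet of $D_0$ and the jets of $D_j$, $\partial_0D_j$ along a hyperplane $x^0=\rm const$. The last two contribute $O(N^3)$ parameters, and the same count holds with $n=2$.

In both cases $4+n<10$. By Sard's theorem, for large $N$ the attainable jets have measure zero. Take a polynomial metric with any other jet.
\end{proof}

One real vector field consists of four functions, and so does a diagonal metric. Hence neither can describe all space-times, even with an additional scalar field.

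\section{Conclusion}

General relativity with arbitrary matter is locally equivalent to the theory of one free complex vector field in Minkowski space with the octonionic Lagrangian (\ref{L}). By (\ref{QR}), the non-associative term of this Lagrangian reproduces the Einstein Lagrangian for every metric. Two real vector fields are the least number that covers all smooth metrics.

The equivalence is classical and local. We have not determined which space-times admit a single global field $D$, nor whether fewer fields suffice when only vacuum metrics are required. The three fields $\omega^j$ are auxiliary here, so the electroweak and astrophysical proposals of \cite{Dor} are not addressed.

\end{document}
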